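\documentclass[10pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Lit}{Lit}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{On the values of the Littlewood exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\begin{abstract}
We prove that every real number $p\geq 100$ is the Littlewood exponent of a finitely generated group, and that every interval $[p,p+1]$ with $p\geq2$ contains such an exponent. This yields Kazhdan groups whose Cheeger constants have prescribed asymptotics.
\end{abstract}
\maketitle

\section{The Littlewood exponent}

Let $\Gamma$ be a countable group. A function $f\colon\Gamma\to\mathbb C$ is a \emph{Littlewood function} if $f(x^{-1}y)=f_1(x,y)+f_2(x,y)$ with
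$$\sup_x\sum_y|f_1(x,y)|+\sup_y\sum_x|f_2(x,y)|<\infty.$$
The infimum of this quantity is a complete norm on the space $T_1(\Gamma)$ of Littlewood functions. Gerasimova, Gruber, Monod and Thom \cite{GGMT} introduced the \emph{Littlewood exponent}
$$\Lit(\Gamma):=\inf\{p\mid T_1(\Gamma)\subset\ell^p(\Gamma)\}.$$
It is $1$ for infinite amenable groups and $\infty$ for groups with a non-abelian free subgroup \cite{Wys}, and it is at most $2$ for unitarisable groups \cite{BF}. By Thom's theorem on sets of small spectral radius \cite{Thom}, it exceeds $1$ for all non-amenable groups \cite{GGMT}. It therefore provides a scale between amenability and the presence of free subgroups.

Which points of this scale are occupied? One group with $1<\Lit<\infty$ is constructed in \cite[Theorem 1.6]{GGMT}, but its exponent is not determined. To our knowledge, it has been open whether any group satisfies $2<\Lit<\infty$. The recently announced solution of Dixmier's problem \cite{OAI} does not decide this. We show that the set of values contains a half-line.

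For a finite symmetric set $S\subset\Gamma$, let $\rho(S)$ be the norm of the Markov operator of $S$ on $\ell^2\Gamma$. Let $\delta(S)$ be the largest $k$ for which there is a non-empty finite $F\subset\Gamma$ with $|\{s\in S\mid xs\in F\}|\geq k$ for all $x\in F$. This number does not decrease in a quotient into which $S$ injects. The following facts are essentially contained in \cite{GGMT}; the passage to level sets is used there and in \cite{Thom}.

\begin{lem}\label{basic}
We have $|S|^{-1}\leq\rho(S)^2\leq4\delta(S)/|S|$. If $\delta(S)\geq c|S|^\alpha$ for some $c>0$ and all large $S$, then $\Lit(\Gamma)\leq1/\alpha$. If $\delta(S_i)\leq|S_i|^{\beta+o(1)}$ for a sequence with $|S_i|\to\infty$, then $\Lit(\Gamma)\geq1/\beta$.
\end{lem}
\begin{proof}
Any finite subgraph of the Cayley graph can be dismantled by successively removing vertices of degree at most $\delta(S)$. By compactness, $1_S(x^{-1}y)$ is a sum of two non-negative matrices, one with row sums and one with column sums at most $\delta(S)$. Schur's test gives the upper bound on $\rho(S)$, and a point mass gives the lower bound. We also get $\|1_S\|_{T_1}\leq2\delta(S)$, so the last claim follows from the closed graph theorem. Finally, if $\max(|f(s)|,|f(s^{-1})|)\geq t$ on $S$, then summing over $F\times F$ gives $t\delta(S)\leq2\|f\|_{T_1}$. Under the hypothesis of the second claim, this implies $|\{|f|\geq t\}|=O(t^{-1/\alpha})$.
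\end{proof}

\section{The main theorem}

\begin{thm}\label{main}
Let $G_0$ be a non-elementary hyperbolic group.
\begin{enumerate}
\item[(a)] For every real $p\geq100$, some quotient $\Gamma$ of $G_0$ has $\Lit(\Gamma)=p$.
\item[(b)] For every real $p\geq2$, some quotient $\Gamma$ of $G_0$ has $p\leq\Lit(\Gamma)\leq p+1$.
\end{enumerate}
\end{thm}

We do not determine which numbers below $100$ occur. As in \cite{GGMT}, the group $\Gamma$ is a limit of hyperbolic groups, and we make each $\delta(S)$ large using Gromov's random labellings of graphs \cite{Gro}. The new task is to keep $\delta(A)$ small for selected sets $A$ throughout infinitely many such steps, with no loss in the exponent. Below, $B_r$ denotes a ball about the identity in a word metric.

\subsection{Legal words}
An \emph{alphabet} in a group $G$ is a finite set $A$ with a fixed point free involution $a\mapsto a^{-1}$ and a map $A\to G$ respecting inverses. We write $N=|A|$. A word $a_1\cdots a_t$ labels the paths $y,ya_1,\dots,ya_1\cdots a_t$ in $G$. Each alphabet comes with a set $W$ of reduced words of length at least two. A reduced word is \emph{legal} if it has no subword in $W$, and a path is legal if its label is. We consider two conditions.
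\begin{enumerate}
\item[(L1)] Distinct legal words represent distinct elements of $G$.
\item[(L2)] Legal paths are quasi-geodesics with uniform constants.
\end{enumerate}

An \emph{$A$-graph} is a finite graph whose oriented edges are labelled by letters, so that opposite edges have inverse labels and the edges leaving a vertex have distinct labels. Given $0<\beta\leq1/2$ and an even integer $K>200$, put $E=4N^\beta$ and
$$c(W)=\sum_{w\in W}E^{2-|w|},\qquad c'(W)=\sup_Y\frac8{|Y|}\sum_\pi(K/100)^{-|\pi|}.$$
Here $Y$ ranges over $A$-graphs of maximal degree at most $K$, $|Y|$ is its number of vertices, and $\pi$ ranges over the paths in $Y$ with label in $W$. Both quantities are subadditive in $W$. The next proof is a count of Golod--Shafarevich type, in the form used in \cite{Ros}.

\begin{lem}\label{count}
Assume {\rm(L1)}.
\begin{enumerate}
\item[(i)] Let $c(W)\leq1$, and let $b_0,b_1\geq2$ satisfy $b_0b_1\geq E^2$. There are no non-empty finite sets $F_0,F_1\subset G$ such that at least $2b_i$ letters lead from each point of $F_i$ into $F_{1-i}$, for $i=0,1$. In particular, $\delta(A)<2E$.
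\item[(ii)] If $c'(W)\leq1$, then $\delta(A)<K/2$.
\end{enumerate}
\end{lem}
\begin{proof}
By (L1), a finite subset of $G$ cannot contain arbitrarily long legal paths.

(i) Suppose that such sets exist. Let $Z_t$ count the legal paths of length $t$ which start at a fixed point of $F_0$ and alternate between the two sets. Read the index of $b_t$ modulo two. An illegal reduced extension of a legal word ends with a word of $W$. Inductively,
$$Z_{t+1}\geq(2b_t-1)Z_t-\sum_{w\in W}Z_{t+1-|w|}\geq(2b_t-1-c(W))Z_t\geq b_tZ_t,$$
which is a contradiction.

(ii) Suppose that the Cayley graph has a finite subgraph of minimal degree at least $K/2$. Split its vertices to get an $A$-graph $Y$ with degrees in $[K/2,K]$. Delete each vertex for which the sum of $(K/100)^{-|\pi|}$, over the paths $\pi$ starting there with label in $W$, exceeds one. At most $|Y|/8$ vertices are deleted, so at least $K|Y|/8$ edges remain. They contain a subgraph of minimal degree at least $K/8$. Counting legal paths in it, we find inductively
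$$Z_{t+1}\geq(K/8-1)Z_t-\sum_{m\geq1}(K/100)^mZ_{t+1-m}\geq(K/8-1-K/50)Z_t\geq(K/50)Z_t.$$
This is again a contradiction.
\end{proof}

Now let $G$ be hyperbolic and assume (L2). For $H\leq G$, let $V_t^r(H)$ be the set of legal words of length $t$ which label a path in $HB_r$. We use the following consequence of the Morse lemma.
\begin{enumerate}
\item[(M)] Suppose that any two points of $Q\subset G$ are joined by a quasi-geodesic in $Q$, with uniform constants. There is $r_0$, depending only on these constants, on $G$ and on the constants in (L2), such that every legal path in $QB_r$ lies in $QB_{r_0}$, apart from two ends whose lengths are bounded in terms of $r$.
\end{enumerate}

\subsection{Making a subgroup finite}
We need the inductive step in the weak separation theorem of Agol, Groves and Manning \cite[Appendix]{Agol}, which uses Wise's malnormal special quotient theorem \cite{Wise}. The uniformity in (iii) below comes from \cite[Sections 2 and 4]{AGM}; see \cite[Sections 2 and 4]{GM21} for groups with torsion. The \emph{cusped space} \cite{GM08} is a locally finite graph, obtained from the Cayley graph by attaching horoballs to the peripheral cosets. Its vertices of depth zero are the group elements.

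\begin{thm}\label{agm}
Let $H$ be an infinite quasiconvex virtually special subgroup of a hyperbolic group $G$. Then $G$ is hyperbolic relative to finitely many quasiconvex subgroups, each with a finite index subgroup conjugate into $H$. Let $X$ be the cusped space. There are Dehn fillings $\pi_i\colon G\to G/K_i$, $i\in\mathbb N$, with the following properties.
\begin{enumerate}
\item[(i)] The group $G/K_i$ is hyperbolic. The subgroup $\pi_i(H)$ is quasiconvex, virtually special, and of smaller height than $H$.
\item[(ii)] Every $g\neq1$ lies outside $K_i$ for large $i$, and every $g\notin H$ lies outside $HK_i$ for large $i$.
\item[(iii)] The cusped spaces $X_i=K_i\backslash X$ are uniformly hyperbolic. On a geodesic of $X_i$ with endpoints in $\pi_i(H)$, all vertices of depth zero are within a distance of $\pi_i(H)$ which is bounded independently of $i$.
\end{enumerate}
\end{thm}

The height is a non-negative integer which vanishes exactly for finite subgroups. Finitely generated free groups are virtually special.

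\begin{lem}\label{fill}
Let $G$ be hyperbolic, with finitely many alphabets satisfying {\rm(L1)} and {\rm(L2)}, and let $H$ be a free quasiconvex subgroup. Let $r$ be sufficiently large and $t\geq2$ be arbitrary. For each alphabet, add $V_t^r(H)$ to $W$. Then $G$ has a hyperbolic quotient in which the image of $H$ is finite and {\rm(L1)} and {\rm(L2)} hold.
\end{lem}
\begin{proof}
By (M), the new legal paths \emph{avoid} $H$: those lying in any given neighbourhood of $H$ have bounded length. By induction on the height, it suffices to show that (L1), (L2) and avoidance pass to $G/K_i$ for large $i$.

We first check that legal paths are uniform quasi-geodesics in $X$. Join the ends of such a path by a geodesic of $X$. The vertices of depth zero on this geodesic are uniformly close to the path \cite[Sections 7 and 8]{Hru}. If the geodesic crosses a horoball, the corresponding part of the path stays near a peripheral coset, by quasiconvexity, and hence near a coset of $H$. It therefore has bounded length. Thus the distances between the ends in $X$ and in $G$ are comparable.

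By (ii), the map $X\to X_i$ preserves distances between group elements up to any prescribed bound once $i$ is large. By (iii) and the local-to-global principle, legal paths are then quasi-geodesics in $X_i$, with constants independent of $i$. This gives (L2).

Let $w,w'$ be legal words with $\pi_i(w)=\pi_i(w')$. Their paths fellow-travel in $X_i$. Hence there are prefixes $w_j,w'_j$, running from the empty words to $w,w'$ in bounded steps, and elements $z_j$ of a fixed finite set, the first and last being trivial, such that $k_j=w_jz_j(w'_j)^{-1}\in K_i$. Each $k_j^{-1}k_{j+1}$ is conjugate into a fixed finite set, so it is trivial by (ii). Thus $w=w'$ in $G$, and (L1) follows.

Finally, consider a long legal path in some neighbourhood of $\pi_i(H)$. Its middle part is uniformly close to a geodesic of $X_i$ with ends in $\pi_i(H)$. A vertex of bounded depth on this geodesic is close to one of its vertices of depth zero \cite[Lemma 3.10]{GM08}. By (iii), the middle part lies in $\pi_i(HB)$ for a finite set $B$ independent of $i$. Choose $m$ so that $HB$ contains no legal path of length $m$. Apply (ii) to those elements $zwz'^{-1}$, with $z,z'\in B$ and $|w|\leq m$, which are not in $H$. For large $i$, it follows that $\pi_i(HB)$ contains no legal path of length $m$ either.
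\end{proof}

\subsection{Random labellings}

\begin{lem}\label{random}
Let $G$ be hyperbolic, with finitely many alphabets satisfying {\rm(L1)} and {\rm(L2)}. Let $S$ be finite and symmetric, and let $d$ be an integer with $8\leq d\leq\rho(S)^{-2\beta}/4$. There is a free quasiconvex subgroup $H$ such that:
\begin{enumerate}
\item[(i)] $\delta(S)\geq d/4$ in every quotient in which $S$ injects and $H$ has finite image;
\item[(ii)] $c(V_t^r(H))\to0$ as $t\to\infty$, for every alphabet and every $r$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $n=|S|$ and $\rho=\rho(S)$, so that $d\rho\leq1/4$. Take a finite $d$-regular graph $\Theta_0$ of large girth $g$. Label its edges independently and uniformly by $S$, with inverse labels on opposite orientations. In this proof, paths in $\Theta_0$ are non-backtracking. The product along a path of length $j<g$ lies in a given set $Z$ with probability at most $\rho^j|Z|^{1/2}$. We call a vertex \emph{bad} in each of three cases.

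The first case is that two edges leaving it have the same label. This has probability at most $d^2/(2n)\leq1/32$.

Choose $\sigma>0$ with $|B_{\sigma j}|\leq4^j$ for all $j$. The second case is that some path from the vertex, of length $j\in[6,g)$, has its product in $B_{\sigma j}$. The probability is at most $\sum_{j\geq6}(2d\rho)^j\leq1/32$. For large $g$, the local-to-global principle shows that all paths avoiding such vertices give quasi-geodesics in $G$, with constants independent of $g$. Let $r_0$ be given by (M) for these constants.

For an alphabet $A$, put $Z=B_{r_0}A^mB_{r_0}$. The expected number of paths from a vertex which have length less than $g$ and product in $Z$ is at most
$$\sum_{j\geq0}d^j\min\{1,\rho^j|Z|^{1/2}\}\leq4|Z|^\beta\leq4|B_{r_0}|^{2\beta}N^{\beta m}.$$
To see the first inequality, split the sum where $\rho^{-2j}=|Z|$. The third case is that, for some alphabet, this number exceeds $(2N^\beta)^m/|B_{r_0}|$. We fix $m$ so large that its probability is at most $1/32$.

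We leave room for a fourth case of probability at most $1/32$, to be used below. Some labelling then has at most $|\Theta_0|/8$ bad vertices. The remaining vertices contain a connected subgraph $\Theta$ of minimal degree at least $d/4$. Let $\T$ be its universal cover. The labelling defines a quasi-isometric embedding $\varphi\colon\T\to G$ and identifies $\pi_1(\Theta)$ with a free quasiconvex subgroup $H$. If $H$ has finite image, then so does $\varphi(\T)$, and this set witnesses (i).

For large $g$, every path in $\Theta$ with product in $Z$ has length less than $g$. Hence, from each point of $\Omega:=\varphi(\T)B_{r_0}$, words of length $m$ lead to at most $(2N^\beta)^m$ points of $\Omega$. By (L1) and the finiteness of $H\backslash\Omega$, only $O((2N^\beta)^t)$ legal words of length $t$ label paths in $\Omega$. Together with (M), this proves (ii).
\end{proof}

\subsection{The sharp estimate}
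Lemma \ref{random} suffices for part (b) of the theorem. For part (a) we must also control $c'$. We begin with a way to extract graphs from probability measures.

\begin{lem}\label{prune}
Let $(x,s,x')$ be a random edge, with label $s$, of a finite bipartite multigraph. Let $\mathcal E$ be a set of edges of probability greater than $2\eta$, on which $\PP(s\mid x)\leq1/b$ and $\PP(s\mid x')\leq1/b'$. Then $\mathcal E$ contains a non-empty subgraph whose left vertices each see at least $\eta b$ distinct labels, and whose right vertices each see at least $\eta b'$.
\end{lem}
\begin{proof}
Repeatedly delete a vertex whose remaining edges in $\mathcal E$ carry less than $\eta$ times its original probability. This removes mass at most $2\eta$.
\end{proof}

Fix $0<\alpha\leq1/100$ and put $\beta=2\alpha$. Each alphabet now has a parameter $0<\eps\leq\alpha/6$. We let $K$ and $D$ be the least even integers with $K\geq N^{\alpha+6\eps}$ and $D\geq N^\alpha$. We always take $N$ sufficiently large in terms of $\alpha$ and $\eps$ alone. The alphabet is \emph{prepared} if (L1) and (L2) hold, $c(W)$ and $c'(W)$ are less than one, and every symmetric subset of $A$ of size $D$ generates a finite subgroup.

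\begin{prop}\label{sharp}
Suppose that all alphabets in Lemma \ref{random} are prepared, that $n=|S|$ is sufficiently large in terms of $\alpha$, and that $\delta(S)<n^\alpha$. Then the lemma applies with $d=\lfloor n^\alpha\rfloor$, and $H$ can be chosen so that also $c'(V_t^r(H))\to0$ for every alphabet and every $r$.
\end{prop}

If this failed, many legal paths would follow the tree $\T$, and their entropy would force them to move along it at a definite speed. We contradict this by repeatedly improving a projection to $\T$.

\begin{proof}
By Lemma \ref{basic}, $\rho^2\leq4n^{\alpha-1}$. So $d$ is allowed in Lemma \ref{random}, and $n\rho\leq2n^{0.505}$. We keep the notation of that lemma. The fourth case of badness will be specified in Step 6. Its probability can be made arbitrarily small, so we may consider one alphabet at a time. Put $\kappa=\ln N/\ln n$. The symbol $o(1)$ refers to $N\to\infty$ and is uniform in all data other than $\alpha$ and $\eps$.

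\smallskip
\emph{Step 1: a random edge.} By (M), it suffices to prove the following for large $t$: every $A$-graph $Y$ of maximal degree at most $K$ has at most $|Y|(K/200)^t$ paths of length $t$ whose labels are legal and label a path in $\Omega$. Suppose that this fails for infinitely many $t$.

Choose one of these paths $v_0,\dots,v_t$ in $Y$ uniformly. Choose a path $y_0,\dots,y_t$ in $\Omega$ with the same label, starting in a fixed set of representatives of $H\backslash\Omega$. Given $(v_0,Hy_0)$, or given $(v_t,Hy_t)$, the label has entropy at least $t\ln(K/200)-O(1)$. Select a uniform step of the path, reverse it with probability $1/2$, and let $t\to\infty$ along a subsequence. We obtain a reversal invariant probability measure $\PP$ on the finite set of $H$-orbits of \emph{edges}, that is, of pairs $(y,a)$ with $a\in A$ and $y,ya\in\Omega$.

A distribution $q$ on at most $K$ points with entropy $h$ satisfies $\sum q\ln^+(Kq)\leq\ln K-h+1$. Apply this to the law of each letter given the preceding data, in either direction, and use the chain rule for entropy. Since $x\ln^+(Kx)$ is convex, we may then forget part of the conditioning. We get $\EE\ln^+(K\,\PP(a\mid f))\leq7$ for every function $f$ of $Hy$. Therefore
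\begin{equation}\label{spread}
\PP(a\mid f)\leq N^\eps/K\quad\text{with probability }1-o(1).
\end{equation}

A \emph{projection of radius $R$} is an $H$-equivariant map $\theta$ from $\Omega$ to the vertices of $\T$ such that $u(y):=\varphi(\theta y)^{-1}y\in B_R$ for all $y$. There is one of radius $r_0$. For an edge $(y,a)$ put $k=d_\T(\theta y,\theta(ya))$. This is bounded in terms of $R$, independently of the girth.

By (L1), $y_0$ and $y_t$ determine the label of our path. Since $\theta$ has bounded fibres and $\T$ has degree at most $d$, the entropy of the label is at most $\EE\, d_\T(\theta y_0,\theta y_t)\ln d+O(\ln t)$. Thus every projection satisfies
\begin{equation}\label{speed}
\EE k\geq\frac{\ln(K/200)}{\ln d}\geq\kappa.
\end{equation}

\smallskip
\emph{Step 2: improving a projection.} Let $\ell$ be a non-negative function on the support of $\PP$, and let $M\geq100\max k$ be an integer. Call $\ell$ \emph{admissible at scale $M$} if every path of edges in the support, whose ends have $\theta$-images at distance at least $M$, has $\ell$-length at least $M$. We claim that there is then a projection $\theta'$, of radius bounded in terms of $R$ and $M$, with
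\begin{equation}\label{improve}
\EE k'\leq1.01\,\EE\ell.
\end{equation}

Averaging $\ell$ over the two orientations preserves admissibility and the mean. Let $d_\ell$ be the resulting path pseudometric, which may take the value $\infty$. Cutting a path each time its projection has moved by at least $M$ gives
$$d_\T(\theta y,\theta y')\leq1.01\,d_\ell(y,y')+M.$$
For fixed $y$, the closed balls in the metric tree with centres $\theta y'$ and radii $M+1.01\,d_\ell(y,y')$ therefore meet pairwise. Their intersection is a non-empty compact subtree $C_y$. In a tree, the distance to a non-empty intersection of balls is the supremum of the distances to the balls. So $C_y$ and $C_{y'}$ are at Hausdorff distance at most $1.01\,d_\ell(y,y')$.

The circumcentre $o_C$ of a compact subtree $C$ satisfies
$$\max_{z\in C}d_\T(x,z)=d_\T(x,o_C)+\operatorname{rad}C.$$
Comparing two subtrees at both circumcentres shows that $o_C$ is $1$-Lipschitz in $C$. Send $y$ to $o_{C_y}$, which is within $M$ of $\theta y$. Then round to vertices, using a uniform random threshold on each edge of $\Theta$. Rounding preserves distances in expectation, so some choice of thresholds gives \eqref{improve}.

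\smallskip
\emph{Step 3: sorting the edges.} For a finitely supported law $\nu$ on pairs $(z,a)\in G\times A$, put $q^+=\nu(a\mid z)$ and $q^-=\nu(a\mid za)$. With probability at least $1-16N^{-\eps}$,
\begin{equation}\label{polar}
\text{if one of $q^+,q^-$ is less than $N^{-5\alpha}$, the other is at least $N^{-\eps}$.}
\end{equation}
Otherwise Lemma \ref{prune}, with $\eta=4N^{-\eps}$, would give a bipartite graph with degrees at least $4$ on one side and $4N^{5\alpha-\eps}$ on the other. This contradicts Lemma \ref{count}(i).

Fix a projection of radius $R$. For an edge $(y,a)$, write $u=u(y)$ and $u'=u(ya)$, and let $s_1,\dots,s_k$ be the labels from $\theta y$ to $\theta(ya)$. Put $z_j=(s_1\cdots s_j)^{-1}u$, so that $z_0=u$ and $z_ka=u'$. Let $\nu_0$ and $\nu_*$ be the laws of $(z_0,a)$ and $(z_k,a)$. For $j\geq1$, let $\nu_j$ be the law of $(z_j,a)$ given $k>j$. We index $q^\pm$ accordingly, and let $P_j^\pm\subset G\times A$ be the set of pairs in the support of $\nu_j$ with $q_j^\pm\geq N^{-5\alpha}$.

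Regard a set $P\subset G\times A$ as a directed graph with arrows $z\to za$, and let $\|P\|$ be the norm of its adjacency operator. This is at most the geometric mean of the maximal out-degree and in-degree. The out-degrees of $P_j^+$ and the in-degrees of $P_j^-$ are at most $N^{5\alpha}$. The in-degrees of $SP_j^-=\{(sz,a)\mid s\in S,\ (z,a)\in P_j^-\}$ are at most $nN^{5\alpha}$.

Call an edge \emph{exceptional} if $q_0^+\geq N^{-\eps}$, if $q_*^-\geq N^{-\eps}$, or if \eqref{polar} fails for one of the indices $0$, $*$, or $1\leq j<k$. By \eqref{spread}, this has probability at most $o(1)+16N^{-\eps}\EE k$. Any other edge satisfies $(z_0,a)\in P_0^-$, $(z_k,a)\in P_*^+$, and $(z_j,a)\in P_j^+\cup P_j^-$ for $1\leq j<k$. Call such an edge \emph{tame} in the following cases.
\begin{itemize}
\item $k=0$. Then $(z_0,a)\in P_*^+\cap P_0^-$.
\item $k\geq2$. Take the largest $j\leq k$ with $(z_{j-1},a)\in P_{j-1}^-$. Then $(z_j,a)\in P_j^+\cap SP_{j-1}^-$, where $P_j^+$ is replaced by $P_*^+$ if $j=k$.
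\item $k=1$ and $n\geq N^4$. Here we just use $(z_0,a)\in G\times A$.
\item $k=1$, and $(z_0,a)\in P_0^+\cap P_0^-$ or $(z_1,a)\in P_*^+\cap P_*^-$.
\end{itemize}
Each set $P$ in this list has $\|P\|\leq N^{5\alpha}n^{k/4}$. The remaining edges are \emph{sharp}. They occur only if $n<N^4$, and by \eqref{polar} they satisfy
\begin{equation}\label{sh}
k=1,\qquad q_*^+\geq N^{-\eps},\qquad q_0^-\geq N^{-\eps}.
\end{equation}
For them, $(z_1,a)$ lies in $P_*^+\cap SP_0^-$, which has norm at most $N^{5\alpha}n^{1/2}$. For exceptional edges we use $(z_0,a)\in G\times A$, of norm at most $N$.

In this way every edge receives a \emph{kind}: its class, together with a triple $(k,j,P)$ such that $(z_j,a)\in P$. For each $k$ there are at most $k+2$ tame kinds.

\smallskip
\emph{Step 4: the first length function.} Put
$$\ell_1=\begin{cases}0.8k+0.1\kappa&\text{on tame edges,}\\ 1.05+0.1\kappa&\text{on sharp edges,}\\ 0.8k+2\kappa&\text{on exceptional edges.}\end{cases}$$
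By \eqref{speed} and $\kappa\leq\ln N$,
\begin{equation}\label{mean}
\EE\ell_1\leq(0.9+o(1))\,\EE k+0.25\,\PP(\text{sharp}).
\end{equation}
Since $n^\kappa=N$, $5\alpha\leq0.05$ and $n\rho\leq2n^{0.505}$, we have
\begin{equation}\label{kraft}
\sum_{\text{kinds}}\|P\|(n\rho)^kn^{-0.98\ell_1}\leq N^{-0.048}\sum_{k\geq0}(k+4)(2n^{-0.024})^k\leq\frac12.
\end{equation}

The \emph{itinerary} of a path consists of its initial value of $u$ and the data $(s_1,\dots,s_k,a)$ of each edge. An edge of kind $(k,j,P)$ takes $u$ to $u'$ by $j$ left multiplications from $S$, one arrow of $P$, and $k-j$ further left multiplications. The number of possible itineraries with given kinds and given initial and final values is thus a matrix entry of a product of operators. It is at most $\prod\|P\|(n\rho)^k$. By \eqref{kraft}, at most $2|B_R|^2n^{0.98M}$ possible itineraries have $\ell_1$-length less than $M$.

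The labels leaving a vertex of $\T$ are distinct. Hence an itinerary determines, by cancellation, the label of the geodesic between the projected ends of the path. If $\ell_1$ is not admissible at scale $M$, some non-backtracking path of length $M$ in $\Theta$ therefore carries one of at most $2|B_R|^2n^{0.98M}$ words, which are determined by the list of kinds.

The number of possible lists satisfying \eqref{kraft} is bounded in terms of $R$. Indeed, $k$ is bounded, and each $P$ is either $G\times A$ or a subset of a finite set determined by $R$. Let $\mathcal B_1(R,M)$ be the event that a non-backtracking path from a given vertex of $\Theta_0$ carries one of the words arising from any such list. This event does not depend on $\PP$ or $\theta$. For $g>M$ its probability is $O_R((dn^{-0.02})^M)$, which tends to zero as $M\to\infty$.

\smallskip
\emph{Step 5: the second length function.} Suppose that $\PP(\text{sharp})>0.1\,\EE k$. Then $n<N^4$, so $\EE k\geq\kappa>1/4$. Put
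$$\eta=N^{-\eps},\qquad\tau=\frac{\eta^2D}{Nn^\alpha},\qquad S_u=\{s\in S\mid\PP(k=1,\ s_1=s\mid u)\geq\tau\}.$$
We have $|S_u|\leq\min(n,1/\tau)$. Distinguishing $n\leq N$ from $n\geq N$, we get
\begin{equation}\label{star}
d|S_u|/n\leq N^{\alpha+2\eps}.
\end{equation}
Call $y$ \emph{lucky} if at least $N^{\alpha+3\eps}$ edges of $\Theta_0$ leaving the image of $\theta y$ have labels in $S_{u(y)}$. Call an edge lucky if $k=1$ and one of its ends is lucky. We claim that the sharp edges which are not lucky have probability $o(1)$.

First, the event $\mathcal E=\{k=1,\ s_1\notin S_u,\ s_1^{-1}\notin S_{u'}\}$ has probability at most $4\eta$. To prove this, put $s=s_1$ if $k=1$, and let $s$ be a dummy symbol otherwise. By symmetry, both $\PP(s\mid u)$ and $\PP(s\mid u')$ are less than $\tau$ on $\mathcal E$. Choose a uniform symmetric $D$-subset $A_0\subset A$ containing $a$, and a uniform element $h$ of the finite group $\langle A_0\rangle$. Given the edge, $A_0$ has density at most $N/D$ with respect to the uniform law on all symmetric $D$-subsets. Given only $u$, its density is at least $\eta$, except with probability $\eta$. The same holds for $u'$. So, outside a set of probability $2\eta$, we have on $\mathcal E$ that
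$$\PP(s\mid A_0,h,u),\ \PP(s\mid A_0,ha,u')\ \leq\ \frac{\tau N}{D\eta}=\frac{\eta}{n^\alpha}.$$
If $\PP(\mathcal E)>4\eta$, Lemma \ref{prune} gives a finite graph in which each vertex sees at least $n^\alpha$ labels. Map its left and right vertices to $hu^{-1}$ and $hau'^{-1}=hu^{-1}s$. This shows $\delta(S)\geq n^\alpha$, contrary to our hypothesis.

Next, fix a point $y$ which is not lucky, and consider its edges which satisfy \eqref{sh} and $s_1\in S_u$. There are fewer than $N^{\alpha+3\eps}$ choices of $s_1$. Each determines $z_1$ and leaves at most $N^\eps$ choices of $a$. By \eqref{spread}, all such edges together have probability at most $N^{\alpha+5\eps}/K+o(1)=o(1)$. Condition \eqref{sh} is invariant under reversal, so the same estimate applies at the other end. The claim follows.

Now put
$$\ell_2=1.02\,k\cdot1_{\text{not lucky}}+0.001(1+k).$$
The claim and $\EE k>1/4$ give $\EE\ell_2\leq(0.923+o(1))\,\EE k$.

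Suppose that a path violates admissibility of $\ell_2$ at scale $M$. Its projection crosses each of the first $M$ edges of the geodesic joining its projected ends. The edges which are not lucky account for fewer than $M/1.02$ of them. Hence at least $M/120$ vertices of this segment are projections of lucky points of the path. Their positions, and the corresponding values of $u$, are determined by the itinerary together with a marking of lucky points. Since $\sum(1+k)<1000M$ and $n<N^4$, there are at most $|B_R|N^{5000M}$ such marked itineraries.

Along a fixed non-backtracking path of length $M<g-2$ in $\Theta_0$, the edges leaving the path have independent labels. By \eqref{star} and the binomial tail bound, each prescribed vertex is lucky for a prescribed $u$ with probability at most $\exp(-N^\alpha)$. These bounds multiply, after discarding the two edges on the path at each vertex. Let $\mathcal B_2(R,M)$ be the event that such a configuration starts at a given vertex, for some family $(S_u)_{u\in B_R}$ satisfying \eqref{star}. Again this does not depend on $\PP$ or $\theta$. Its probability is
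$$O_R\big((dN^{5000}e^{-N^\alpha/120})^M\big),$$
which tends to zero as $M\to\infty$, since $d\leq N$ and $N$ is large. If $n\geq N^4$, let $\mathcal B_2$ be empty.

\smallskip
\emph{Step 6: iteration.} Suppose that $M$ is large in terms of $R$, and that neither $\mathcal B_1(R,M)$ nor $\mathcal B_2(R,M)$ occurs at a vertex of $\Theta$. By \eqref{mean} and Step 5, every projection of radius $R$ has an admissible length function of mean at most $0.93\,\EE k$. By \eqref{improve}, there is a projection of some radius $R'(R,M)$ with $\EE k'\leq0.95\,\EE k$.

Let $k_0$ bound $k$ for projections of radius $R_0=r_0$, and choose $J$ with $0.95^Jk_0<\kappa$. For $0\leq j<J$, successively choose $M_j$ large and put $R_{j+1}=R'(R_j,M_j)$. We can make the total probability of the events $\mathcal B_1(R_j,M_j)$ and $\mathcal B_2(R_j,M_j)$ as small as we wish. None of these choices depends on $\Theta_0$ or its labelling. We take these events as the fourth case of badness, and only then choose $g$ and the labelling. After $J$ improvements we reach a projection with $\EE k<\kappa$, contradicting \eqref{speed}.
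\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{main}]
In case (a), put $\alpha=1/p$ and $\beta=2\alpha$. In case (b), put $\alpha=1/(p+1)$ and $\beta=1/p$. We construct surjections $G_0\to G_1\to\cdots$ of hyperbolic groups. Each group carries finitely many alphabets satisfying (L1), (L2) and $c(W)<1$, and in case (a) these are prepared. Alphabets are never discarded, and their sets $W$ only grow. As soon as there is an alphabet with $N>1024$, Lemmas \ref{basic} and \ref{count} give $\rho(A)<1$, so the groups remain non-elementary. We alternate between two operations on the current group $G$.

\smallskip
\emph{Adding an alphabet.} By \cite[Theorem 2.24]{DGO}, $G$ has a hyperbolically embedded, hence almost malnormal and quasiconvex, subgroup $\mathbb F_2\times Q$ with $Q$ finite. A generic tuple of $N/2$ long words freely generates a malnormal subgroup $F\leq\mathbb F_2$, with small cancellation between the generators \cite{BMNVW}. Its exponential growth rate in $G$ can thus be made arbitrarily small. Let $A$ consist of these generators and their inverses, with $W=\varnothing$. For successive alphabets we let $N\to\infty$ and, in case (a), $\eps\to0$. In case (b) the operation is complete.

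In case (a), take a long segment labelled by a reduced word in $A$. For each symmetric $D$-subset $A_0$, attach a bouquet of loops labelled by $A_0$ at its own vertex, where the labels of the segment lie outside $A_0$. The resulting $A$-graph has degree at most $D+2$. Its fundamental group $H\leq F$ contains a conjugate of every $\langle A_0\rangle$.

A path labelled by a reduced word in $A$ lies in one coset of $F\times Q$. If it is long and lies in $HB_r$, almost malnormality forces this coset to be $F\times Q$ itself. Projecting to $F$, we see that its label can be read in our $A$-graph, apart from bounded ends. Hence $|V_t^r(H)|=O((D+2)^t)$ for the new alphabet. For the old alphabets, (L1) and the small growth rate of $F$ give $|V_t^r(H)|=O(2^t)$. So $c(V_t^r(H))$ and $c'(V_t^r(H))$ tend to zero for all alphabets. Lemma \ref{fill}, with $t$ large, gives a quotient in which all of them are prepared.

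\smallskip
\emph{Treating a set.} Let $S\subset G$ be symmetric, with $n=|S|$ above a threshold depending only on $p$. If $\delta(S)\geq n^\alpha$, do nothing. Otherwise, in case (a), apply Proposition \ref{sharp}. In case (b), Lemma \ref{basic} gives $\rho(S)^{-2\beta}\geq(n^{1-\alpha}/4)^\beta\geq n^\alpha/2$, and we apply Lemma \ref{random} with $d=\lfloor n^\alpha/8\rfloor$. In either case, Lemma \ref{fill} with $t$ large makes the resulting subgroup finite and preserves our conditions on the alphabets. From then on, $\delta(S)\geq n^\alpha/64$ in every quotient into which $S$ injects.

\smallskip
List the finite subsets of $G_0$, each infinitely often, and treat their images whenever these are symmetric and large enough. Let $\Gamma$ be the direct limit. A finite symmetric subset of $\Gamma$ lifts bijectively to a subset of $G_0$ whose image in $G_j$ is symmetric for all large $j$. Therefore $\delta(S)\geq|S|^\alpha/64$ for all large symmetric $S\subset\Gamma$, and $\Lit(\Gamma)\leq1/\alpha$ by Lemma \ref{basic}.

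For each alphabet, let $W$ be the union of its sets of forbidden words. Then (L1) holds in $\Gamma$ and $c(W)\leq1$. In case (a), also $c'(W)\leq1$. Lemma \ref{count} gives $\delta(A)\leq N^{\alpha+6\eps}$ in case (a) and $\delta(A)\leq8N^\beta$ in case (b). In both cases Lemma \ref{basic} yields $\Lit(\Gamma)\geq p$.
\end{proof}

\section{Two applications}

\subsection{Cheeger constants}
Let $h(\Gamma,S)=\inf_F|\partial_SF|/|F|$ be the edge isoperimetric constant of the Cayley graph. The defect $|S|-h(\Gamma,S)$ is the supremum of the average degrees of its finite subgraphs.

\begin{cor}
For every $0<\alpha\leq1/100$ there is an infinite group $\Gamma$ with property {\rm(T)} such that
$$\liminf_{|S|\to\infty}\frac{\ln(|S|-h(\Gamma,S))}{\ln|S|}=\alpha,$$
where $S$ ranges over finite symmetric generating sets.
\end{cor}
\begin{proof}
Start the construction with an infinite hyperbolic Kazhdan group. The defect lies between $\delta(S)$ and $2\delta(S)$. Adding a fixed generating set to an alphabet changes its defect by a bounded amount. The estimates at the end of the preceding proof now apply.
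\end{proof}

\subsection{A hierarchy of groups without free subgroups}
The Littlewood exponent does not increase under passage to subgroups or quotients \cite[Section 3]{GGMT}. Theorem \ref{main} therefore has the following consequence.

\begin{cor}
The classes $\mathcal L_p=\{\Gamma\mid\Lit(\Gamma)\leq p\}$, for real $p\geq100$, form a strictly increasing chain. Each is closed under subgroups and quotients, contains all amenable groups, and contains no non-abelian free group. Any two of them are distinguished by a finitely generated Kazhdan group.
\end{cor}

\begin{thebibliography}{99}
\bibitem{Agol} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013), 1045--1087.
\bibitem{AGM} I. Agol, D. Groves and J. Manning, \emph{Residual finiteness, QCERF and fillings of hyperbolic groups}, Geom. Topol. 13 (2009), 1043--1073.
\bibitem{BMNVW} F. Bassino, A. Martino, C. Nicaud, E. Ventura and P. Weil, \emph{Statistical properties of subgroups of free groups}, Random Structures Algorithms 42 (2013), 349--373.
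\bibitem{BF} M. Bo\.zejko and G. Fendler, \emph{Herz--Schur multipliers and uniformly bounded representations of discrete groups}, Arch. Math. 57 (1991), 290--298.
\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no. 1156.
\bibitem{GGMT} M. Gerasimova, D. Gruber, N. Monod and A. Thom, \emph{Asymptotics of Cheeger constants and unitarisability of groups}, J. Funct. Anal. 278 (2020); arXiv:1801.09600.
\bibitem{Gro} M. Gromov, \emph{Random walk in random groups}, Geom. Funct. Anal. 13 (2003), 73--146.
\bibitem{GM08} D. Groves and J. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008), 317--429.
\bibitem{GM21} D. Groves and J. Manning, \emph{Quasiconvexity and Dehn filling}, Amer. J. Math. 143 (2021), 95--124.
\bibitem{Hru} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010), 1807--1856.
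\bibitem{OAI} OpenAI, \emph{Unitarizability implies amenability for discrete groups}, preprint (2026), github.com/openai/math.
\bibitem{Ros} M. Rosenfeld, \emph{Another approach to non-repetitive colorings of graphs of bounded degree}, Electron. J. Combin. 27 (2020).
\bibitem{Thom} A. Thom, \emph{A remark about the spectral radius}, Int. Math. Res. Not. (2015), no. 10, 2856--2864.
\bibitem{Wise} D. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.
\bibitem{Wys} J. Wysocza\'nski, \emph{Characterization of amenable groups and the Littlewood functions on free groups}, Colloq. Math. 55 (1988), 261--265.
\end{thebibliography}
\end{document}
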